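\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\ol{\overline}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Homeo{Homeo}

\title[Square roots of $F$ and their subgroups]{A characterization of the square roots of Thompson's group $F$ and of their subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a countable group embeds in a square root of Thompson's group $F$ if and only if it is left orderable, and that the squares of the two generators can be taken to be the standard generators of $F$. We then determine the square roots of $F$ themselves. They are exactly the finitely generated subgroups of $\Homeo^+(\R)$ with abelianization $\Z^2$ which are generated by a two--chain together with compactly supported homeomorphisms. In particular, every group generated by a two--chain is a square root of $F$. We deduce that there are square roots of $F$ of every critical regularity $\alpha\in[1,\infty)$, and we compute the rank of an arbitrary chain group.
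\end{abstract}
\maketitle

\section{Introduction}

Thompson's group $F$ arises whenever two homeomorphisms of the line have overlapping supports and move points quickly enough. Write $\supp f=\{x\mid f(x)\neq x\}$. A pair $(a,b)$ of elements of $\Homeo^+(\R)$ is a \emph{two--chain} if
\[\supp a=(-\infty,q),\qquad \supp b=(p,\infty),\qquad p<q,\]
and $a(x),b(x)\geq x$ for all $x$. The \emph{standard} two--chain is
\[
A(x)=\begin{cases}x+1,&x\leq -1,\\ (x+1)/2,&-1\leq x\leq 1,\\ x,&x\geq 1,\end{cases}
\qquad
B(x)=\begin{cases}x,&x\leq 0,\\ 2x,&0\leq x\leq 1,\\ x+1,&x\geq 1.\end{cases}
\]
It generates the usual piecewise linear copy of $F$ on the line, all of whose orbits are dense.

Following Koberda and Lodha~\cite{KL}, a \emph{square root of $F$} is a group generated by a two--chain $(f,g)$ such that $\form{f^2,g^2}\cong F$, and $\mathcal{S}$ is the set of isomorphism classes of such groups. (They work in $I=[0,1]$. We have identified $\supp f\cup\supp g$ with $\R$ and inverted the generators if necessary.) As reported in~\cite{KL}, M.~Brin asked which groups arise in this way. The main theorem of that paper concerns a specific two--generated subgroup $P<F\times F$.

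\begin{thm}[Koberda--Lodha, Theorem 1.5 of~\cite{KL}]\label{thm:KL}
Let $H=\form{h_1,h_2}$ be a left orderable group with a homomorphism to $P$ sending $h_1,h_2$ to the distinguished generators. Then $H$ embeds in a square root of $F$.
\end{thm}

In this article we remove both the homomorphism to $P$ and the bound on the number of generators. We then answer Brin's question with a necessary and sufficient condition for a group of homeomorphisms to be a square root of $F$.

\subsection{Main results}

For $G<\Homeo^+(\R)$, we write $G'$ for the commutator subgroup and $G_c$ for the subgroup of compactly supported elements. Our first result shows that a single root of a single generator can produce any countable group of compactly supported homeomorphisms.

\begin{thm}\label{thm:root}
Let $(a,b)$ be a two--chain, let $m\geq 2$, and let $H$ be a countable group of compactly supported homeomorphisms of $\R$. Then there is a two--chain $(f,b)$ with $f^m=a$ and $H<\form{f,b}'$.
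\end{thm}

This gives the optimal form of Theorem~\ref{thm:KL}.

\begin{cor}\label{cor:universal}
A group $H$ embeds in a square root of $F$ if and only if it is countable and left orderable. In that case, the square root $G=\form{f,g}$ can be chosen so that $f^2=A$ and $g^2=B$, and so that $G'$ is simple and contains $H$.
\end{cor}

We turn to the square roots themselves. A two--chain $(a,b)$ in $G$ is a \emph{base} for $G$ if $G=\form{a,b}G_c$. Equivalently, each element of $G$ agrees with a power of $a$ near $-\infty$ and with a power of $b$ near $+\infty$. We call $G$ \emph{admissible} if it has a base. Thus one obtains an admissible group by adjoining arbitrary compactly supported homeomorphisms to an arbitrary two--chain.

\begin{thm}\label{thm:main}
For a group $G<\Homeo^+(\R)$, the following are equivalent.
\begin{enumerate}
\item $G$ is a square root of $F$.
\item $G$ is generated by a two--chain.
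\item $G$ is finitely generated and admissible, and $G/G'\cong\Z^2$.
\item $G$ is generated by a two--chain $(f,g)$ such that $\form{f^m,g^n}\cong F$ for all positive integers $m,n$ with $(m,n)\neq(1,1)$.
\end{enumerate}
\end{thm}

Condition (3) places no bound on the number of generators, so two--generation is part of the conclusion. The theorem also shows that the class of $n$--th roots of $F$ is the same for all $n\geq 2$.

The new generators in Theorem~\ref{thm:main} are found inside $G$. Consequently, embeddings can be carried out without leaving a given group of homeomorphisms.

\begin{cor}\label{cor:ambient}
Suppose that $\mathcal{G}<\Homeo^+(\R)$ contains a two--chain. Then every finitely generated subgroup of $\mathcal{G}_c$ embeds in a square root of $F$ which is contained in $\mathcal{G}$.
\end{cor}

Theorem~\ref{thm:main} also supplies square roots with a transparent algebraic structure. Let $D=\Z[1/2]$, and let $H\wr_D F=(\bigoplus_D H)\rtimes F$ be the permutational wreath product.

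\begin{cor}\label{cor:wreath}
The group $H\wr_D F$ belongs to $\mathcal{S}$ if and only if $H$ is finitely generated, perfect and left orderable. In particular, some finitely presented square root of $F$ contains a nonabelian free group and is not locally indicable.
\end{cor}

Corollary 1.7 of~\cite{KL} gives a square root of $F$ with no faithful $C^2$ action. We can place the obstruction at any finite regularity. For real $\alpha\geq 1$, let $\Diff^\alpha_+(I)$ be the group of orientation preserving $C^{\lfloor\alpha\rfloor}$ diffeomorphisms whose top derivative is H\"older with exponent $\alpha-\lfloor\alpha\rfloor$.

\begin{cor}\label{cor:smooth}
\leavevmode
\begin{enumerate}
\item There is a square root of $F$ all of whose $C^1$ actions on the line and on compact one--manifolds have abelian image.
\item For each real $\alpha\geq 1$, every finitely generated subgroup of $\Diff_+^\alpha(I)$ embeds in a square root of $F$ contained in $\Diff_+^\alpha(I)$. Some square root of $F$ contained in $\Diff_+^\alpha(I)$ embeds in no $\Diff_+^\beta(I)$ with $\beta>\alpha$.
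\end{enumerate}
\end{cor}

\subsection{Longer chains}

Kim, Koberda and Lodha~\cite{KKL} define an \emph{$n$--prechain group} to be a group $\form{f_1,\ldots,f_n}$, where $f_i(x)\geq x$ and the supports of the $f_i$ are intervals, listed from left to right, such that consecutive ones meet in a nonempty proper subinterval of each and all other pairs are disjoint. It is an \emph{$n$--chain group} if moreover $\form{f_i,f_{i+1}}\cong F$ for all $i<n$. The \emph{rank} of a chain group is the least $n$ for which it is isomorphic to an $n$--chain group. Our method characterizes these groups too.

\begin{thm}\label{thm:chain}
Let $n\geq 3$, and let $G<\Homeo^+(\R)$ have no global fixed point. The following are equivalent.
\begin{enumerate}
\item $G$ is an $n$--chain group.
\item $G$ is an $n$--prechain group.
\item $G$ is finitely generated and admissible, and $G/G'$ can be generated by $n$ elements.
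\end{enumerate}
\end{thm}

It follows that a chain group $G\not\cong F$ has rank $\max\{3,d\}$, where $d$ is the least number of generators of $G/G'$. Combining this with Theorem~\ref{thm:main}, we see that $\mathcal{S}$ consists exactly of the chain groups with abelianization $\Z^2$.

\subsection{Notes and references}

\subsubsection{Remarks on context}
Corollary~\ref{cor:universal} prescribes the squares of the generators, whereas Theorem~\ref{thm:main} prescribes the group. One cannot always prescribe both. A group generated by square roots of $A$ and $B$ has simple commutator subgroup, and the groups in Corollary~\ref{cor:wreath} with $H\neq 1$ do not.

\subsubsection{Relation to other authors' work}
The closest earlier results are Theorem~\ref{thm:KL} and Theorem 1.4 of~\cite{KKL}, which embeds an $n$--generated left orderable group in an $(n+2)$--chain group. The idea of letting two generators coincide on an interval, and then perturbing one of them there, comes from~\cite{KL}. What we add is a way to recover the separate pieces of the perturbation, and from them an entire commutator subgroup. Storing many elements in a single generator and retrieving their commutators is a theme going back to Neumann--Neumann~\cite{NN}, and Lemma~\ref{lem:comm} is a form of Higman's double commutator argument~\cite{Higman}. Arguments adapted from~\cite{KKL} are identified where they occur.

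The two--generation in Theorem~\ref{thm:main} is reminiscent of the theorem of Bleak--Elliott--Hyde~\cite{BEH} that finitely generated simple vigorous groups of homeomorphisms of the Cantor set are two--generated. Proving generation by first computing a closure of a subgroup is also the strategy of Golan~\cite{Golan} inside $F$, with a different closure. We use neither result.

\subsubsection{Bi-orderability}
Many of the groups built in~\cite{KL} are not bi-orderable. However, if $H$ is bi-orderable then so is $H\wr_D F$, since $F$ is bi-orderable and preserves the lexicographic order on $\bigoplus_D H$. Applying Corollary~\ref{cor:ambient} to the action of $H\wr_D F$ described in Subsection~\ref{ss:wreath}, we find that every finitely generated bi-orderable group embeds in a bi-orderable square root of $F$.

\section{Subgroups of square roots of $F$}

In this section we develop the tools used throughout the paper, and we prove Theorem~\ref{thm:root}. Maps are composed from right to left, and $[u,v]=uvu^{-1}v^{-1}$. We say that $u$ is \emph{compactly supported in} an open interval if $\supp u$ lies in a compact subset of that interval. We will often use the following observation:
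\begin{equation}\label{eq:agree}
\text{if $u=u'$ on $\supp v$, then $[u,v]=[u',v]$ and $[v,u]=[v,u']$.}
\end{equation}

For $E<\Homeo^+(\R)$, let $\ol E$ be the set of $u\in\Homeo^+(\R)$ such that for every compact $K\subset\R$, some element of $E$ agrees with $u$ on $K$. This is a group containing $E$.

\subsection{Two--chains and admissible groups}

Given a two--chain $(a,b)$, we keep the notation $p,q$ from the introduction, and we set $t=ba$. Then $t(x)>x$ for all $x$, so $t$ is conjugate to a translation. We call the two--chain \emph{fast} if $t(p)\geq q$.

\begin{lem}[Lemma 3.1 of~\cite{KKL}]\label{lem:F}
A fast two--chain generates a group isomorphic to $F$.
\end{lem}

The next lemma is a variation on Lemmas 3.3 and 3.6 of~\cite{KKL}.

\begin{lem}\label{lem:basic}
Let $W$ be admissible with base $(a,b)$.
\begin{enumerate}
\item $W/W_c\cong\Z^2$. In particular, $W'<W_c$.
\item If $x\in W\cdot p$ and $y>x$, then every compact set is mapped into $(x,y)$ by some element of $W$.
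\item $W<\ol{W'}$.
\item $W'=W''$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $W$ agrees with a unique $a^i$ near $-\infty$ and with a unique $b^j$ near $+\infty$. The pair $(i,j)$ defines a surjection $W\to\Z^2$ with kernel $W_c$.

(2) Let $x=w(p)$ and let $K$ be compact. Choose $j$ with $t^j(K)\subset(p,\infty)$. For large $i$ we have $b^{-i}t^j(K)\subset(p,w^{-1}(y))$, and then $wb^{-i}t^j$ is as required.

(3) The group $W$ is generated by elements $s$ whose supports are bounded on at least one side. Given such an $s$ and a compact set $K$, some power $\tau$ of $t$ moves $\supp s$ off $K$. Then $[s,\tau]=s(\tau s^{-1}\tau^{-1})$ agrees with $s$ on $K$. Thus $s\in\ol{W'}$.

(4) Let $s\in W$ and $u\in W_c$. By (3), some $s'\in W'$ agrees with $s$ on $\supp u$. By (1) and (3), some $u'\in W'$ agrees with $u$ on $\supp s'$. Now~\eqref{eq:agree} gives $[s,u]=[s',u]=[s',u']\in W''$, so the image of $W_c$ in $W/W''$ is central. For large $j$, the element $b_1=t^jbt^{-j}$ commutes with $a$. Since $b_1\in bW_c$, the group $W$ is generated by $a$, $b_1$ and $W_c$. Hence $W/W''$ is abelian.
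\end{proof}

\begin{lem}\label{lem:fast}
Let $W$ be admissible with base $(a,b)$. Then $a$ has a conjugate $a'$ in $W$ such that $(a',b)$ is a fast base for $W$.
\end{lem}

\begin{proof}
The element $d=aba^{-1}$ has support $(a(p),\infty)$, and $p<a(p)<q$. For $N\geq 0$, the element $a'=d^{-N}ad^N$ satisfies $a'(p)=a(p)$ and has support $(-\infty,d^{-N}(q))$. As $N\to\infty$, the points $d^{-N}(q)$ decrease to $a(p)$, which is less than $ba(p)=ba'(p)$. So $(a',b)$ is a fast two--chain for large $N$. It is a base because $a'\in aW'\subset aW_c$.
\end{proof}

If $(a,b)$ is fast, then after a conjugation in $\Homeo^+(\R)$ we may assume that $t(x)=x+1$ and $p=0$. From $a=b^{-1}t$ and $b=ta^{-1}$ we obtain
\begin{equation}\label{eq:normal}
0<a(0)<q\leq 1,\qquad a=t\text{ on }(-\infty,-1],\qquad b=t\text{ on }[q,\infty).
\end{equation}
We then say that $(a,b)$ is \emph{normalized}.

\subsection{Cutting homeomorphisms into pieces}

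The following lemma produces elements of $\ol E$, and the one after it converts them into elements of $E$.

\begin{lem}\label{lem:cut}
Let $E$ be admissible with base $(a,b)$, let $x<y$ be points of $E\cdot p$, and let $k\in\Homeo^+(\R)$ be compactly supported in $(x,y)$. If some $h\in E$ agrees with $k$ on a neighborhood of $[x,y]$, then $k\in\ol E$.
\end{lem}

\begin{proof}
Let $z\in\{x,y\}$. Since $h$ is the identity near $z$, we can write $h=h_z^-h_z^+$, where
\[\supp h_z^-\subset(-\infty,z),\qquad \supp h_z^+\subset(z+\delta,\infty)\]
for some $\delta>0$. Since $z\in E\cdot p$, some conjugate $e$ of $b$ in $E$ has support $(z,\infty)$. It commutes with $h_z^-$, so
\[e^jhe^{-j}=h_z^-\,(e^jh_z^+e^{-j}).\]
This element of $E$ agrees with $h_z^-$ on $(-\infty,e^j(z+\delta)]$, and $e^j(z+\delta)\to\infty$ as $j\to\infty$. Thus $h_z^-\in\ol E$. Finally, $k=(h_x^-)^{-1}h_y^-$.
\end{proof}

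\begin{lem}\label{lem:comm}
Let $E$ be admissible. If $u,v\in\ol E$ are compactly supported, then $[u,v]\in E'$. Consequently, if $W$ is admissible and $W<\ol E$, then $W'<E'$.
\end{lem}

\begin{proof}
Let $K$ be a compact interval containing the supports of $u$ and $v$. Applying Lemma~\ref{lem:basic}(3) to a large power of $t$, we find $e\in E'<E_c$ with $e(K)\cap K=\varnothing$. The element $w=[u,e]$ is compactly supported and agrees with $u$ on $K$. Since $u$ agrees with an element of $E$ on $\supp e$, we have $w\in E$ by~\eqref{eq:agree}. Choose $v'\in E$ agreeing with $v$ on $\supp w$. Then
\[[u,v]=[w,v]=[w,v']\in E'.\]
For the last claim, Lemma~\ref{lem:basic} gives $W'=W''<[W_c,W_c]<E'$.
\end{proof}

\subsection{Roots containing a given group}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Every compactly supported homeomorphism $h$ is a commutator of two compactly supported homeomorphisms, by a classical argument (cf.~\cite{Anderson}). Indeed, let $K$ be a compact interval containing $\supp h$, and choose a compactly supported $v$ such that the intervals $v^j(K)$, $j\geq 0$, are pairwise disjoint. Then $h=[u,v]$ for $u=\prod_{j\geq 0}v^jhv^{-j}$. We may therefore fix compactly supported $c_1,c_2,\ldots$ such that each element of $H$ has the form $[c_i,c_j]$.

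Let $\Gamma=\form{a,b}$ and $\gamma=b^{-1}a$. Since $p<\gamma(p)<a(p)$, there is a point $p'$ with
\[p<p'<\gamma(p)<\gamma(p')<a(p).\]
By Lemma~\ref{lem:basic}(2), we can choose points $p'>x_0>x_1>\cdots$ of $\Gamma\cdot p$ converging to $p$, and elements $\gamma_i\in\Gamma$ such that $k_i=\gamma_ic_i\gamma_i^{-1}$ is compactly supported in $(x_i,x_{i-1})$. The product $k=\prod_{i\geq 1}k_i$ is a homeomorphism supported in $(p,p')$.

We claim that $a$ has an $m$--th root $f$ which equals $\gamma k$ on $[p,p']$. This is the usual construction of roots (cf.\ Lemma 4.1 of~\cite{KL}). Choose $y_0<y_1<\cdots<y_m$ with
\[y_0=p,\qquad y_1=\gamma(p),\qquad y_2>\gamma(p'),\qquad y_m=a(p).\]
Extend the restriction of $\gamma k$ to $[p,p']$ to a homeomorphism $f\colon[y_0,y_{m-1}]\to[y_1,y_m]$ with $f(y_j)=y_{j+1}$. On $[y_{m-1},y_m]$, set $f=a\circ(f^{m-1}|_{[y_0,y_1]})^{-1}$. Now $f$ maps $[p,a(p)]$ onto $[y_1,a(y_1)]$, so it extends uniquely to a homeomorphism of $(-\infty,q)$ commuting with $a$. This extension moves every point to the right. The identity $f^m=a$ holds on the fundamental domain $[y_0,y_1]$ of $f$, hence on all of $(-\infty,q)$. Extending $f$ by the identity proves the claim.

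The pair $(f,b)$ is a two--chain, and $E=\form{f,b}$ contains $\Gamma$. The element $\gamma^{-1}f\in E$ agrees with $k$ on $[p,p']$, hence with $k_i$ on a neighborhood of $[x_i,x_{i-1}]$. Lemma~\ref{lem:cut} gives $k_i\in\ol E$, and so $c_i\in\ol E$, for every $i$. By Lemma~\ref{lem:comm}, we have $H<E'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A countable group is left orderable if and only if it embeds in $\Homeo^+(\R)$ (Theorem 2.2.19 of~\cite{NavasBook}). This proves necessity. It also lets us realize a countable left orderable group $H$ by homeomorphisms supported in $(0,1)$. Theorem~\ref{thm:root} provides $f$ with $f^2=A$ and $H<\form{f,B}'$. Let $g\in\Homeo^+(\R)$ be any square root of $B$. Then $G=\form{f,g}$ is a square root of $F$ with $H<G'$. Every orbit of $G$ is dense, because $\form{A,B}<G$, and a square root of $F$ with this property has simple commutator subgroup (Proposition 1.11 of~\cite{KL}).
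\end{proof}

\section{Recognizing square roots of $F$}

We will deduce Theorem~\ref{thm:main} from the following statement, which makes no assumption on the abelianization.

\begin{prop}\label{prop:main}
Let $W$ be a finitely generated admissible group with base $(a,b)$. Then $\form{a,b}W'$ is generated by a two--chain $(f,b)$ such that $(f^m,b^n)$ is fast for all positive integers $m,n$ with $(m,n)\neq(1,1)$. In particular, $\form{a,b}W'$ is a square root of $F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are trivial. A group generated by a two--chain is admissible and two--generated, and it surjects onto $\Z^2$ by Lemma~\ref{lem:basic}(1). Thus (2) implies (3).

Assume (3), and let $(a,b)$ be a base. The map $G/G'\to G/G_c$ is a surjection between two copies of $\Z^2$, so it is an isomorphism. Hence $G'=G_c$ and $G=\form{a,b}G'$. Now (4) follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:F}.
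\end{proof}

\subsection{Building the generators}\label{ss:building}

Let $W$ and $(a,b)$ be as in Proposition~\ref{prop:main}. We construct $f$ in three steps.

\medskip
{\bf Step 1}: Replacing $a$ by a conjugate in $W$ does not change $\form{a,b}W'$. By Lemma~\ref{lem:fast}, we may therefore assume that $(a,b)$ is fast and normalized. Put
\[\epsilon=a(0)\in(0,1),\qquad U=(1,1+\epsilon).\]

{\bf Step 2}: We find a conjugate of $a$ which coincides with $b$ on $U$. By~\eqref{eq:normal}, the element $t^3at^{-3}$ equals $t$ on $(-\infty,2]$, and its support is $(-\infty,q+3)$. The element $d=(t^2a)b(t^2a)^{-1}$ has support $(2+\epsilon,\infty)$. Choose $N$ so large that $q_0=d^{-N}(q+3)$ lies in $(2+\epsilon,3]$, and set
\[f_0=d^{-N}(t^3at^{-3})d^N.\]
If $x\leq 1+\epsilon$, then $d$ fixes both $x$ and $x+1$. Therefore
\begin{equation}\label{eq:f0}
\supp f_0=(-\infty,q_0),\qquad f_0=t\text{ on }(-\infty,1+\epsilon],\qquad f_0=b\text{ on }U.
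\end{equation}
In particular $(f_0,b)$ is a two--chain. Let $\Gamma=\form{f_0,b}$.

\medskip
{\bf Step 3}: Since $f_0\in aW'$, we have $W=\Gamma W_c$. As $W$ is finitely generated, there are $c_1,\ldots,c_r\in W_c$ with $W=\form{\Gamma,c_1,\ldots,c_r}$. By appending one more element to the list, we arrange that $c_1\cdots c_r=1$.

The point $1=f_0(0)$ lies in $\Gamma\cdot 0$. By Lemma~\ref{lem:basic}(2), applied to $\Gamma$, this orbit accumulates at $1$ from the right. Choose points $x_0<\cdots<x_r$ in $U\cap(\Gamma\cdot 0)$. By the same lemma, there are $\gamma_i\in\Gamma$ such that $k_i=\gamma_ic_i\gamma_i^{-1}$ is compactly supported in $(x_{i-1},x_i)$. Define
\[k=k_1\cdots k_r,\qquad f=f_0k.\]
Since $c_1\cdots c_r=1$, we have $k\in W'$, and thus $f\in aW'$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Outside $U$ we have $f=f_0$. Moreover $f(U)=U+1$, which lies to the right of $U$. So $f$ has support $(-\infty,q_0)$, and $(f,b)$ is a two--chain. We have
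\[f(0)=1,\qquad f(1)=b(1)=2,\qquad b(2)=3\geq q_0.\]
Hence $b^nf^m(0)\geq q_0$ whenever $m,n\geq 1$ and $m+n\geq 3$. This says that $(f^m,b^n)$ is fast.

Let $E=\form{f,b}$. By~\eqref{eq:f0}, the point $f_0(x)$ equals $b(x)$ when $x\in U$, and it equals $f(x)$ otherwise. So $x$ and $f_0(x)$ always lie in the same $E$--orbit. It follows that $\Gamma\cdot 0\subset E\cdot 0$, and in particular that every $x_i$ lies in $E\cdot 0$.

Since $k$ preserves $U$ and $f_0=b$ on $U$, the element $b^{-1}f\in E$ agrees with $k$ on $U$. It therefore agrees with $k_i$ on a neighborhood of $[x_{i-1},x_i]$, and Lemma~\ref{lem:cut} gives $k_i\in\ol E$ for all $i$. Then $f_0=fk^{-1}\in\ol E$, so $\Gamma<\ol E$, and finally $c_i=\gamma_i^{-1}k_i\gamma_i\in\ol E$. We have shown that $W<\ol E$.

By Lemma~\ref{lem:comm}, we obtain $W'<E$. As $f\in aW'$, we conclude that $E=\form{a,b}W'$.
\end{proof}

\subsection{Ambient groups and wreath products}\label{ss:wreath}

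\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
Let $(a,b)$ be a two--chain in $\mathcal{G}$, let $H<\mathcal{G}_c$ be finitely generated, and put $W=\form{a,b,H}$. By Proposition~\ref{prop:main}, it is enough to embed $H$ in $W'$. We adapt Lemma 4.1 of~\cite{KKL} so as to allow any abelianization.

Write $H/H'=\Z^\ell\oplus T$, where $T$ is finite of order $N$. Let $z_1,\ldots,z_\ell\in H$ represent the basis of $\Z^\ell$, and let $\chi_1,\ldots,\chi_\ell\colon H\to\Z$ be the coordinate homomorphisms. The group $H$ is supported in a compact interval $K$. Choose a power $\tau$ of $ba$ such that the intervals $\tau^i(K)$, $i\in\Z$, are pairwise disjoint, and define
\[\iota(h)=\prod_{i=0}^{N-1}\tau^ih\tau^{-i}\cdot\prod_{j=1}^{\ell}\tau^{-j}z_j^{-N\chi_j(h)}\tau^{j}.\]
Each factor is a homomorphism in $h$, and distinct factors have disjoint supports. So $\iota\colon H\to W$ is a homomorphism. It is injective because $\iota(h)=h$ on $K$. Modulo $W'$, the element $\iota(h)$ is congruent to $\big(h\prod_j z_j^{-\chi_j(h)}\big)^N$, which lies in $H'$. Hence $\iota(H)<W'$.
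\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wreath}]
Let $W=H\wr_D F$. Since $F$ is transitive on $D$, the group $W$ is finitely generated if and only if $H$ is, and $W/W'\cong H/H'\times\Z^2$. Square roots of $F$ are finitely generated and left orderable, with abelianization $\Z^2$, so the conditions on $H$ are necessary.

Now let $H$ be any countable left orderable group. Replace each $x\in D$ by a closed interval $I_x$, with summable lengths. The group $F$ acts on the resulting line, with $w\in F$ mapping $I_x$ affinely onto $I_{w(x)}$. Let $H$ act faithfully on $I_0$ and trivially elsewhere. The stabilizer of $0$ in $F$ fixes $I_0$ pointwise, so together these define a faithful action of $W$. In this action $A$ and $B$ have supports $(-\infty,\min I_1)$ and $(\max I_0,\infty)$, so they form a base for $W$. If $H$ is finitely generated and perfect, then $W$ is a square root of $F$ by Theorem~\ref{thm:main}.

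For the last claim, take $H=\form{x,y,z\mid x^2=y^3=z^7=xyz}$. This group is perfect and left orderable~\cite{Thurston,Bergman}. It contains a nonabelian free group, since it surjects onto the $(2,3,7)$ triangle group. Being nontrivial, finitely generated and perfect, it is not locally indicable. Cornulier~\cite{Cornulier} proved that $H\wr_X Q$ is finitely presented whenever $H$ and $Q$ are finitely presented, the point stabilizers in $Q$ are finitely generated, and $Q$ has finitely many orbits on $X^2$. This applies here, since $F$ is finitely presented, has point stabilizers isomorphic to $F\times F$, and has three orbits on $D^2$ (see~\cite{CFP}).
\end{proof}

\subsection{Smoothability}

We rely on the following two results.

\begin{thm}[Navas~\cite{Navas}]\label{thm:navas}
Let ${\bf F_2}<\mathrm{SL}_2(\Z)$ be free of rank two. The left orderable group ${\bf F_2}\ltimes\Z^2$ embeds neither in $\Diff^1_+((0,1))$ nor in $\Diff^1_+(S^1)$.
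\end{thm}

\begin{thm}[Kim--Koberda~\cite{KK}]\label{thm:KK}
Let $\alpha\geq 1$ be real. Every finitely generated subgroup of $\Diff^\alpha_+(I)$ is isomorphic to a group of compactly supported $C^\alpha$ diffeomorphisms of $\R$. Some finitely generated subgroup of $\Diff^\alpha_+(I)$ embeds in no $\Diff^\beta_+(I)$ with $\beta>\alpha$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
(1) By Corollary~\ref{cor:universal}, there is a square root $G$ of $F$ such that $G'$ is simple and contains ${\bf F_2}\ltimes\Z^2$. Consider a $C^1$ action of $G$ on the line or on a compact one--manifold. As $G'$ has no proper subgroup of finite index, it preserves each component and its orientation. On each component it acts faithfully or trivially, and Theorem~\ref{thm:navas} rules out the first possibility.

(2) Identify $(0,1)$ with $\R$, and let $\mathcal{G}=\Diff^\alpha_+(I)$. The time--one maps of smooth nonnegative vector fields which are positive exactly on $(0,2/3)$ and on $(1/3,1)$ form a two--chain in $\mathcal{G}$. By Theorem~\ref{thm:KK} and an affine rescaling, every finitely generated subgroup of $\mathcal{G}$ embeds in $\mathcal{G}_c$. The first claim now follows from Corollary~\ref{cor:ambient}. Applying it to the group in the second part of Theorem~\ref{thm:KK} gives the second claim.
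\end{proof}

\section{General chain groups}

We finish by applying the same tools to chains of three or more intervals. The last paragraph of the proof adapts Lemma 4.2 of~\cite{KKL}.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Clearly (1) implies (2). If $f_1,\ldots,f_n$ generate $G$ as a prechain group, then $f_2,\ldots,f_{n-1}$ are compactly supported and $(f_1,f_n\cdots f_2)$ is a base for $G$. So (2) implies (3).

Assume (3). By Lemma~\ref{lem:fast}, we may suppose that $G$ has a fast normalized base $(a,b)$. Put $\Gamma=\form{a,b}=\form{t,b}$. Let $\mathcal{A}$ be the set of $g\in\Homeo^+(\R)$ which equal the identity on $(-\infty,0]$, equal $t$ on $[q,\infty)$, and satisfy $x<g(x)<x+1$ on $(0,q)$. We have $b\in\mathcal{A}$, since $b(x)<ba(x)=x+1$ for $x<q$. Choose an open interval $U\subset(0,q)$ containing $a(0)$, so small that $x<b(y)<x+1$ for all $x,y\in U$. Then $bz\in\mathcal{A}$ for every $z$ supported in $U$.

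Since $G/G'\cong\Z^2\oplus G_c/G'$, there are $z_1,\ldots,z_{n-2}\in G_c$ whose images generate $G_c/G'$. By Lemma~\ref{lem:basic}(2), we may conjugate them so that they are supported in $U$. Choose $c_1,\ldots,c_r\in G_c$ with $G=\form{\Gamma,c_1,\ldots,c_r}$ and $c_1\cdots c_r=z_1$. As in Step 3 of Subsection~\ref{ss:building}, choose points $x_0<\cdots<x_r$ in $U\cap(\Gamma\cdot 0)$ and $\Gamma$--conjugates $k_i$ of $c_i$ which are compactly supported in $(x_{i-1},x_i)$. Replace $z_1$ by $k_1\cdots k_r$, which does not change its class modulo $G'$. The group $E=\form{\Gamma,z_1,\ldots,z_{n-2}}$ is admissible, and Lemma~\ref{lem:cut} with $h=z_1$ shows that each $k_i$ lies in $\ol E$. Thus $G<\ol E$, and $G'<E$ by Lemma~\ref{lem:comm}. Since $E$ surjects onto $G/G'$, we get $E=G$. In other words,
\[G=\form{t,g_1,\ldots,g_{n-1}},\qquad\text{where }g_1=b\in\mathcal{A}\text{ and }g_{i+1}=bz_i\in\mathcal{A}.\]

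Set $u_0=t$ and $u_n=1$, and set $u_i=t^{i-1}g_it^{1-i}$ for $0<i<n$. For such $i$, the map $u_i$ is the identity on $(-\infty,i-1]$, equals $t$ on $[i-1+q,\infty)$, and lies strictly between these two maps elsewhere. The elements $f_i=u_i^{-1}u_{i-1}$, $1\leq i\leq n$, generate $G$. Since $0<q\leq 1$, they satisfy $f_i(x)\geq x$ and
\begin{gather*}
\supp f_1=(-\infty,q),\qquad \supp f_n=(n-2,\infty),\\
\supp f_i=(i-2,i-1+q)\quad\text{for }1<i<n.
\end{gather*}
These intervals form a chain. For $1\leq i<n$, we have
\[f_{i+1}f_i(i-1)=u_{i+1}^{-1}u_{i-1}(i-1)=i\geq i-1+q.\]
Hence $(f_i,f_{i+1})$ is a fast two--chain on the union of the two supports, and $\form{f_i,f_{i+1}}\cong F$ by Lemma~\ref{lem:F}. This proves (1).
\end{proof}

\end{document}
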